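\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}^\alpha_{\mathcal{T}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Two-weight maximal inequality]{An elementary proof of the sharp two-weight inequality for fractional maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and Os\k{e}kowski found the best constant in Sawyer's two-weight $L^p\to L^q$ estimate for the fractional maximal operator on a probability space with a tree. Their proof builds a Bellman function of four variables on top of Bliss' inequality. We give a short, self-contained proof that needs neither: the sharp bound follows from one level set estimate and the one-dimensional Pr\'ekopa--Leindler inequality. The extremal weights are simplified too. The new examples show that the constant is optimal for every order $0\leq\alpha<1$, including the range $\alpha<1/p-1/q$ left open in the original work.
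\end{abstract}

\maketitle

\section{Introduction}

This note concerns the best constant in a weighted estimate for fractional maximal operators. On $\R^d$, the operator of order $0\leq\alpha<d$ is
$$ \mathcal{M}^\alpha\varphi(x)=\sup_{Q\ni x}|Q|^{\alpha/d-1}\int_Q|\varphi|,$$
with $Q$ ranging over cubes. For $1<p\leq q<\infty$, Sawyer \cite{Sa} proved that $\mathcal{M}^\alpha$ maps $L^p(v)$ boundedly to $L^q(u)$ as soon as it is bounded on the test functions $v^{1-p'}\chi_Q$, where $p'=p/(p-1)$. Moen \cite{Mo} studied how the norm depends on the testing constant. Ba\~nuelos and Os\k{e}kowski \cite{BO} determined the optimal ratio of these two quantities in the following generalization of the dyadic setting.

\begin{dfn}
A \emph{tree} on a probability space $(X,\mu)$ is a family $\T=\bigcup_{n\geq0}\T^n$ of sets of positive measure such that $\T^0=\{X\}$ and $\T^{n+1}$ is obtained by partitioning each $Q\in\T^n$ into finitely many, and at least two, pieces. These pieces are the \emph{children} of $Q$.
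\end{dfn}

Atoms are allowed, and the tree need not generate the $\sigma$-algebra. For $0\leq\alpha<1$ and integrable $\varphi$, put
$$ \M\varphi(x)=\sup\left\{\mu(Q)^{\alpha-1}\int_Q|\varphi|\dd\mu\,:\,x\in Q\in\T\right\}.$$
A \emph{weight} is a positive integrable function $w$ on $X$; we identify it with the measure $w\dd\mu$. For $1<p<q<\infty$, let
\begin{equation}\label{defC}
C_{p,q}=(p-1)^{-1/q}\left[\frac{\Gamma(pq/(q-p))}{\Gamma(q/(q-p))\,\Gamma(p(q-1)/(q-p))}\right]^{1/p-1/q},
\end{equation}
and let $C_{p,p}=p'$. In the statement below, $\M$ is applied to $v^{1-p'}$, so the integrability of this function is understood to be part of the hypothesis.

\begin{theorem}\label{mainthm}
Let $1<p\leq q<\infty$, $0\leq\alpha<1$ and $L>0$. Let $u$, $v$ be weights, put $\sigma=v^{1-p'}$, and assume that
\begin{equation}\label{testing}
\left(\int_Q\big(\M(\sigma\chi_Q)\big)^qu\dd\mu\right)^{1/q}\leq L\,\sigma(Q)^{1/p}\qquad\text{for all }Q\in\T.
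\end{equation}
Then
\begin{equation}\label{mainin}
\|\M\|_{L^p(v)\to L^q(u)}\leq C_{p,q}L.
\end{equation}
The constant is optimal: for every $K<C_{p,q}L$ there are a triple $(X,\mu,\T)$ and weights $u$, $v$ satisfying \eqref{testing} for which the norm exceeds $K$. If $\alpha\geq1/p-1/q$, such weights exist on every triple $(X,\mu,\T)$.
\end{theorem}

Replacing $u$ by $L^{-q}u$, we take $L=1$ from now on.

The estimate \eqref{mainin} and its optimality for $\alpha\geq 1/p-1/q$ form the main theorem of \cite{BO}, and our purpose is to give a simpler proof of that result. The new proof also yields two additions, included in the statement above. One is the optimality for $\alpha<1/p-1/q$, which is left open in \cite{BO}. The other is that for $\alpha\geq1/p-1/q$ the tree can be prescribed; for instance, it can be the dyadic one.

The argument of \cite{BO} starts from Bliss' inequality \cite{Bl}, the radial form of the sharp Sobolev inequality. A Bellman function of four variables is defined by an extremal problem, and its concavity-type properties are established by rearrangements. An induction over the tree then gives a Carleson imbedding theorem, which implies \eqref{mainin}. Special functions also underlie Os\k{e}kowski's proof of Bliss' inequality \cite{Os} and Kanjilal's recent treatment of the related two-weight Hardy inequality \cite{Ka}. One could avoid the Bellman function by comparing the maximal operator with the Hardy operator, in the spirit of \cite{MN,Ni}, but the constant would still have to be imported from Bliss' theorem.

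We stay instead with Sawyer's original scheme \cite{Sa}: linearize the operator, prove a weak type $(1,q/p)$ bound by selecting maximal sets, and interpolate with $L^\infty$. Our observation is that the interpolation can be done with no loss. As usual, one estimates the level set at height $\lambda$ by truncating the function at a height $t=\lambda y$, $0<y<1$. If $y$ is left free, the resulting inequality is exactly the hypothesis of the Pr\'ekopa--Leindler inequality on the multiplicative group $(0,\infty)$, and the conclusion is \eqref{mainin}. That Brunn--Minkowski type inequalities produce sharp Sobolev constants is known from the work of Bobkov and Ledoux \cite{BL}. Here only the one-dimensional case is needed, and we include its short proof.

Section 2 contains the interpolation estimate. In Section 3 we deduce \eqref{mainin} and construct the examples. None of the cited results is used without proof.

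\section{The Pr\'ekopa--Leindler inequality and an interpolation estimate}

Let $\mathrm{d}m=\mathrm{d}t/t$ be the dilation invariant measure on $(0,\infty)$. The following lemma is the inequality of Pr\'ekopa \cite{Pr} and Leindler \cite{Le}, written multiplicatively. The proof by level sets is the classical one; see the survey \cite{Ga}.

\begin{lemma}\label{PL}
Let $0<\theta<1$ and let $F,G,H\geq0$ be $m$-integrable Borel functions, with $F$ and $G$ bounded. If $H(\lambda y)\geq F(\lambda)^\theta G(y)^{1-\theta}$ for all $\lambda,y>0$, then
$$ \int H\dd m\geq\left(\frac1\theta\int F\dd m\right)^{\theta}\left(\frac1{1-\theta}\int G\dd m\right)^{1-\theta}.$$
\end{lemma}

\begin{proof}
Unless $F$ or $G$ vanishes identically, we may assume by homogeneity that $\sup F=\sup G=1$. Let $0<s<1$ and take nonempty compact sets $A\subset\{F>s\}$ and $B\subset\{G>s\}$. The dilates $(\min B)A$ and $(\max A)B$ lie in $\{H>s\}$ and have only one point in common. Thus $m(H>s)\geq m(A)+m(B)$, and by inner regularity
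$$ m(H>s)\geq m(F>s)+m(G>s).$$
Integration over $s\in(0,1)$ gives $\int H\dd m\geq\int F\dd m+\int G\dd m$. Now apply the arithmetic--geometric mean inequality with weights $\theta$ and $1-\theta$.
\end{proof}

For $p<q$ we abbreviate
\begin{equation}\label{gamma}
\kappa=\frac{q}{q-p},\qquad \gamma=\frac{\Gamma(\kappa)\,\Gamma((p-1)\kappa+1)}{\Gamma(p\kappa)},
\end{equation}
so that \eqref{defC} reads $C_{p,q}=(p-1)^{-1/q}\gamma^{1/q-1/p}$. The next statement is the source of this constant.

\begin{theorem}\label{interp}
Let $1<p\leq q<\infty$ and let $\sigma$, $\nu$ be finite measures. Suppose that $0\leq f\in L^p(\sigma)$, that $g\geq0$ is bounded and measurable, and that
\begin{equation}\label{level}
(\lambda-t)\,\nu(g>\lambda)^{p/q}\leq\int(f-t)_+\dd\sigma\qquad\text{for all }0<t<\lambda.
\end{equation}
Then $\|g\|_{L^q(\nu)}\leq C_{p,q}\|f\|_{L^p(\sigma)}$.
\end{theorem}

\begin{proof}
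Put $F(\lambda)=\lambda^q\,\nu(g>\lambda)$ and $H(t)=t^{p-1}\int(f-t)_+\dd\sigma$. The function $F$ is bounded, and by Fubini's theorem
$$ \int F\dd m=\frac{\|g\|_{L^q(\nu)}^q}{q},\qquad \int H\dd m=\frac{\|f\|_{L^p(\sigma)}^p}{p(p-1)}.$$
With $t=\lambda y$ and $\theta=p/q$, the assumption \eqref{level} becomes
$$ H(\lambda y)\geq F(\lambda)^{\theta}\,y^{p-1}(1-y)_+\qquad\text{for all }\lambda,y>0.$$
If $p=q$, take $y=1/p'$ and integrate with respect to $\mathrm{d}m(\lambda)$; this gives the claim with the constant $p'$. If $p<q$, then $1-\theta=1/\kappa$, and Lemma \ref{PL} applies with $G(y)=\big(y^{p-1}(1-y)_+\big)^\kappa$. By Euler's Beta integral,
$$ \frac{1}{1-\theta}\int G\dd m=\kappa\,\frac{\Gamma((p-1)\kappa)\,\Gamma(\kappa+1)}{\Gamma(p\kappa+1)}=\frac{\gamma}{p(p-1)}.$$
The lemma therefore yields
$$ \frac{\|f\|_{L^p(\sigma)}^p}{p(p-1)}\geq\left(\frac{\|g\|_{L^q(\nu)}^q}{p}\right)^{p/q}\left(\frac{\gamma}{p(p-1)}\right)^{1-p/q},$$
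that is, $\|g\|_{L^q(\nu)}\leq(p-1)^{-1/q}\gamma^{1/q-1/p}\|f\|_{L^p(\sigma)}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

For $Q\in\T$ write
$$ c(Q)=\mu(Q)^{\alpha-1}\sigma(Q),\qquad \langle f\rangle_{Q,\sigma}=\frac1{\sigma(Q)}\int_Qf\dd\sigma.$$
If $|\varphi|=f\sigma$, then $\|\varphi\|_{L^p(v)}=\|f\|_{L^p(\sigma)}$ and
\begin{equation}\label{formula}
\M\varphi(x)=\sup\big\{c(Q)\langle f\rangle_{Q,\sigma}\,:\,x\in Q\in\T\big\}.
\end{equation}

\subsection{Proof of \eqref{mainin}}
Let $\varphi\in L^p(v)$ and $f=|\varphi|/\sigma$. Restrict the supremum in \eqref{formula} to the finite family $\T_N=\T^0\cup\dots\cup\T^N$, and let $Q_x$ be the largest set at which it is attained. The map $x\mapsto Q_x$ is constant on each element of $\T^N$, so
$$ g(x)=\langle f\rangle_{Q_x,\sigma},\qquad \mathrm{d}\nu(x)=c(Q_x)^q\,u(x)\dd\mu(x)$$
define a simple function and a finite measure. By monotone convergence, $\|g\|_{L^q(\nu)}$ tends to $\|\M\varphi\|_{L^q(u)}$ as $N\to\infty$. In view of Theorem \ref{interp}, we only have to check \eqref{level}.

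Fix $0<t<\lambda$, and let $R_j$ be the maximal sets among those $R\in\T_N$ for which $\langle f\rangle_{R,\sigma}>\lambda$. They are pairwise disjoint. If $g(x)>\lambda$, then $x\in Q_x\subset R_j$ for some $j$, and hence $c(Q_x)\leq\M(\sigma\chi_{R_j})(x)$. By \eqref{testing} and $q\geq p$,
$$ \nu(g>\lambda)\leq\sum_j\int_{R_j}\big(\M(\sigma\chi_{R_j})\big)^qu\dd\mu\leq\sum_j\sigma(R_j)^{q/p}\leq\Big(\sum_j\sigma(R_j)\Big)^{q/p}.$$
On the other hand, $\langle f\rangle_{R_j,\sigma}>\lambda$ gives
$$ (\lambda-t)\sum_j\sigma(R_j)\leq\sum_j\int_{R_j}(f-t)\dd\sigma\leq\int_X(f-t)_+\dd\sigma.$$
These two estimates imply \eqref{level}, and \eqref{mainin} follows. \qed

\subsection{Sharpness for $\alpha\geq1/p-1/q$}\label{sharp}
As in \cite{BO}, we imitate the Hardy operator along a decreasing chain of sets. The difference is that our chain shrinks quickly with respect to $\mu$ and slowly with respect to $\sigma$. As a result, crude bounds suffice for the testing condition off the chain.

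Take any triple $(X,\mu,\T)$. Let $Q_0=X$, let $Q_{k+1}$ be a child of $Q_k$ of smallest measure, and put $E_k=Q_k\setminus Q_{k+1}$. Then
$$ \mu(Q_{k+1})\leq\tfrac12\mu(Q_k)\leq\mu(E_k).$$
The sets $E_k$ partition $X$ up to a null set, and each element of $\T$ either equals some $Q_k$ or lies in some $E_k$. Fix $T>0$ and take $\rho<1$ so close to $1$ that
$$ \rho\geq2^{\alpha-1}\qquad\text{and}\qquad4(1-\rho)^{1/p'}\leq1.$$
Put $s_k=T\rho^k$. Define first $\sigma$ and then $u$ to be constant on each $E_k$, with
\begin{equation}\label{masses}
\sigma(E_k)=s_k-s_{k+1},\qquad c(Q_k)^q\,u(E_k)=s_k^{q/p}-s_{k+1}^{q/p},
\end{equation}
and let $v=\sigma^{1-p}$. We have $\sigma(Q_k)=s_k$, so $c(Q_{k+1})\geq2^{1-\alpha}\rho\,c(Q_k)\geq c(Q_k)$. In particular, $u$ is integrable. So is $v$, because $\sigma\geq2^k(1-\rho)s_k\geq(1-\rho)T$ on $E_k$.

\begin{lemma}\label{test}
The pair $(u,v)$ satisfies \eqref{testing} with $L=1$.
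\end{lemma}

\begin{proof}
Since $\alpha<1$, for $x\in Q\in\T$ we have
$$\M(\sigma\chi_Q)(x)=\sup\{c(R):R\in\T,\ x\in R\subset Q\}.$$
Suppose first that $Q\subset E_k$, and put $\tau=\mu(Q)/\mu(E_k)\leq1$, so that $\sigma(Q)=(1-\rho)\tau s_k$. For every $R\in\T$ contained in $Q$,
\begin{equation}\label{small}
c(R)=\mu(R)^\alpha\,\frac{(1-\rho)s_k}{\mu(E_k)}\leq2(1-\rho)\,\tau^\alpha c(Q_k)\leq c(Q_k).
\end{equation}
As $u(Q)=\tau u(E_k)$ and $\alpha+1/q\geq1/p$, we also have
\begin{equation}\label{spread}
\tau^\alpha u(Q)^{1/q}\leq2\,\tau^{1/p}u(E_k)^{1/q}
\end{equation}
(the factor $2$ is needed only in the next subsection). By \eqref{small}, \eqref{spread} and \eqref{masses}, the left side of \eqref{testing} is at most
$$ 4(1-\rho)\,\tau^{1/p}c(Q_k)\,u(E_k)^{1/q}\leq4(1-\rho)(\tau s_k)^{1/p}=4(1-\rho)^{1/p'}\sigma(Q)^{1/p}\leq\sigma(Q)^{1/p}.$$

Now let $Q=Q_j$. By \eqref{small} and the monotonicity of $c(Q_k)$, we have $\M(\sigma\chi_{Q_j})=c(Q_k)$ on $E_k$ for each $k\geq j$. By \eqref{masses}, the integral in \eqref{testing} telescopes to $s_j^{q/p}=\sigma(Q_j)^{q/p}$.
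\end{proof}

Suppose that $\|\M\|_{L^p(v)\to L^q(u)}\leq K$ for all the pairs just constructed. We must show that $K\geq C_{p,q}$. Given $0\leq h\in L^p(0,T)$, write $\bar h(s)=\frac1s\int_0^sh$, and let $f$ be equal on $E_k$ to the mean of $h$ over $(s_{k+1},s_k]$. Then $\|f\|_{L^p(\sigma)}\leq\|h\|_{L^p(0,T)}$ by Jensen's inequality. Moreover $\langle f\rangle_{Q_k,\sigma}=\bar h(s_k)$, so $\M(f\sigma)\geq c(Q_k)\bar h(s_k)$ on $E_k$. Hence, by \eqref{masses},
$$ \sum_{k\geq0}\bar h(s_k)^q\big(s_k^{q/p}-s_{k+1}^{q/p}\big)\leq K^q\|h\|_{L^p(0,T)}^q.$$
Let $\rho\to1$. Since $\bar h$ is continuous on $(0,T]$, Fatou's lemma gives
\begin{equation}\label{hardy}
\left(\int_0^T\bar h(s)^q\dd(s^{q/p})\right)^{1/q}\leq K\left(\int_0^Th(s)^p\dd s\right)^{1/p}.
\end{equation}

If $p=q$, take $h(s)=s^{-a}$ with $0<a<1/p$. Then $\bar h=h/(1-a)$, and letting $a\to1/p$ shows that $K\geq p'$.

If $p<q$, we use the extremal function of Bliss \cite{Bl}. With $\kappa$ and $\gamma$ as in \eqref{gamma}, substitute $s=z^{\kappa-1}$, so that $s^{q/p}=z^\kappa$, and take $h=(1+z)^{-\kappa}$. This is the derivative of $s(1+z)^{1-\kappa}$ with respect to $s$. Thus $\bar h=(1+z)^{1-\kappa}$ and $\bar h^q=h^p=(1+z)^{-p\kappa}$. As $T\to\infty$, the integrals on the left and on the right of \eqref{hardy} tend to the Beta integrals
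$$ \int_0^\infty\frac{\mathrm{d}(z^{\kappa})}{(1+z)^{p\kappa}}=\frac{\gamma}{p-1}\qquad\text{and}\qquad\int_0^\infty\frac{\mathrm{d}(z^{\kappa-1})}{(1+z)^{p\kappa}}=\gamma.$$
Therefore $K\geq(p-1)^{-1/q}\gamma^{1/q-1/p}=C_{p,q}$. This completes the proof of the theorem of \cite{BO}. \qed

\subsection{Sharpness for $\alpha<1/p-1/q$}
In this range the tree cannot be arbitrary: as observed in \cite{BO}, no pair of weights is admissible if the space is nonatomic and $\max_{Q\in\T^n}\mu(Q)\to0$. We take $X=\{1,2,\ldots\}$ with $\mu(\{i\})=2^{-i}$, and let $\T^n$ consist of the residue classes modulo $2^n$.

Repeat the construction of Subsection \ref{sharp} with one change: distribute the mass $u(E_k)$ given by \eqref{masses} among the points $i\in E_k$ in proportion to $\mu(\{i\})^{q/p}$. The least element of $E_k$ carries at least half of $\mu(E_k)$. Hence, for $Q\subset E_k$,
$$ \frac{u(Q)}{u(E_k)}=\frac{\sum_{i\in Q}\mu(\{i\})^{q/p}}{\sum_{i\in E_k}\mu(\{i\})^{q/p}}\leq\frac{\mu(Q)^{q/p}}{(\mu(E_k)/2)^{q/p}}=(2\tau)^{q/p},$$
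and \eqref{spread} holds for every $\alpha\geq0$. The restriction on $\alpha$ and the constancy of $u$ on $E_k$ were used only to obtain \eqref{spread}. The rest of Subsection \ref{sharp} therefore applies unchanged, and Theorem \ref{mainthm} is proved. \qed

\end{document}
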